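\documentclass[reqno,12pt,oneside]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A logarithm law for orbit-flexibility]{A sharp logarithm law for the orbit-flexibility\\ of critical circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

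\begin{abstract}
De Faria and Guarino showed that, for almost every rotation number, a typical topological conjugacy between two critical circle maps is not quasisymmetric. We determine the exact rate at which quasisymmetry fails. The dilatation of the best extension of such a conjugacy to the unit disk has upper growth $C\,(\log\log\frac{1}{1-|z|})^2$. The constant is universal: $C=64/\pi^4$ if typical is understood in the sense of Baire or of the invariant measure, and $C=16/\pi^4$ if it is understood in the sense of Lebesgue (Theorem \ref{ThmA}). This is derived from an exact formula, valid for every irrational rotation number and every conjugacy (Theorem \ref{ThmB}). We also show that, for every rotation number of unbounded type, geometric equivalence of orbits is a complete $K_\sigma$ equivalence relation (Theorem \ref{ThmC}).
\end{abstract}

\maketitle

\section{Introduction}

Two minimal circle homeomorphisms with the same rotation number are conjugate in many ways, since any point can be sent to any other. When the maps have a critical point, most of these conjugacies distort the geometry of the circle by an unbounded amount. How fast does the distortion grow as we pass to small scales? In this paper we answer this question, including the value of the leading constant.

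Throughout, a \emph{critical circle map} is an orientation-preserving $C^3$ homeomorphism $f$ of $S^1=\R/\Z$ with irrational rotation number and exactly one critical point $c_f$. This point is assumed \emph{non-flat}: near it, $f=f(c_f)+\phi\,|\phi|^{d-1}$, with $d>1$ and $\phi$ a $C^3$ diffeomorphism vanishing at $c_f$. By a theorem of Yoccoz \cite{Y}, $f$ is conjugate to a rotation. We write $\mu_f$ for its invariant probability measure. If $g$ is a second critical circle map with the same rotation number, we denote by $h_x$ the orientation-preserving conjugacy from $f$ to $g$ such that $h_x(x)=c_g$.

\subsubsection*{Flexibility}
The conjugacy $h_{c_f}$ is always quasisymmetric (Yoccoz; see \cite[Corollary 4.6]{dFdM}). So is every $h_x$ when the rotation number has bounded type, by the work of Herman and \'Swi\c{a}tek \cite{H,Sw}. In the opposite direction, de Faria and Guarino \cite[Theorem A]{dFG} proved that, for almost every rotation number, $h_x$ fails to be quasisymmetric for all $x$ in a residual set of full $\mu_f$-measure. They deduced that the orbits of $f$ fall into uncountably many geometric types. Their mechanism, which is also ours, is that $h_x$ may match a critical spot of one return map with a point deep inside an almost parabolic cascade of the other.

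\subsubsection*{Extensions}
Identify $S^1$ with the boundary of the unit disk $\D$. An \emph{extension} of a circle homeomorphism $h$ will mean a homeomorphism $F$ of $\overline{\D}$ which equals $h$ on $S^1$ and is locally quasiconformal in $\D$. Let $K_F(z)$ be its dilatation at $z$. By the Beurling--Ahlfors theorem \cite{BA}, $h$ is quasisymmetric exactly when
\[
K(h)=\inf_F\|K_F\|_\infty
\]
is finite. When it is not, the natural measure of the failure is the least possible growth of $K_F$ near the boundary.

This growth has been studied for the conjugacy between a critical circle map and the \emph{rotation}. Yoccoz built an extension whose dilatation at the $n$-th level is $O(1+\log^2a_n)$, where the $a_n$ are the partial quotients of the rotation number. It is described in the appendix of Petersen and Zakeri \cite{PZ}, who used it for their surgery on Siegel disks; see also Shen \cite{Sh}. Lomonaco, Oliveira and Ratis Laude \cite{LOR} determined when this particular extension is a David map. Composing one such extension with the inverse of another gives only a fourth power of $\log a_n$ for $h_x$, and does not see the point $x$.

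\subsection{Statement for typical rotation numbers}
Let us put
\[
\KK(h)=\inf_F\ \limsup_{|z|\to1}\ \frac{K_F(z)}{\big(\log\log\frac{1}{1-|z|}\big)^2}\,,
\]
where $F$ runs over all extensions of $h$, and null sets are ignored in the upper limit. This number vanishes if $h$ is quasisymmetric. Hence the first assertion below is the exact quantitative form of the theorem of de Faria and Guarino.

\begin{maintheorem}[Logarithm law]\label{ThmA}
There is a set $\mathbf{R}\subset(0,1)$ of irrational numbers, of full Lebesgue measure, such that the following holds for any two critical circle maps $f,g$ with the same rotation number in $\mathbf{R}$.
\begin{enumerate}
\item $\KK(h_x)=64/\pi^4$ for all $x$ in a residual set of full $\mu_f$-measure.
\item $\KK(h_x)=16/\pi^4$ for Lebesgue almost every $x$.
\item The range of $x\mapsto\KK(h_x)$ is the interval $[0,64/\pi^4]$, and each value is taken on a dense set.
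\end{enumerate}
\end{maintheorem}

The constants do not depend on the maps, nor on their criticalities, which may differ.

\subsection{Statement for arbitrary rotation numbers}
Let $\rho=[a_0,a_1,\dots]$ be the common rotation number of $f$ and $g$. Its convergents $p_n/q_n$ are indexed so that $q_0=1$, $q_1=a_0$ and $q_{n+1}=a_nq_n+q_{n-1}$. Let $\|\cdot\|$ be the distance to the nearest integer. To the conjugacy $h=h_x$ we attach the numbers
\begin{equation}\label{defk}
\theta=\mu_f\big([c_f,x]\big),\qquad k_n=k_n(\theta)=2+a_n\|q_n\theta\|\,.
\end{equation}
We call $k_n$ the \emph{mismatch} at level $n$. Up to a bounded error, it counts the fundamental domains of $f^{q_n}$ between the critical points of $f^{q_n}$ and those of $g^{q_n}$, once the two circles are identified by $h$. The \emph{depth} $t_n$ of level $n$ is defined by
\[
e^{-t_n}=\max_{y\in S^1}\dist\big(f^{q_n}(y),y\big).
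\]
The ratio $t_n/n$ stays between two positive constants.

A \emph{gauge} is a positive function $\Psi(t)$, defined for large $t$, such that $\Psi(t)$ increases to $\infty$ and $\Psi(t)/t^2$ decreases to $0$. We let
\[
\KK_\Psi(h)=\inf_F\ \limsup_{|z|\to1}\ \frac{K_F(z)}{\Psi\big(\log\frac{1}{1-|z|}\big)}\ \in[0,\infty].
\]
Thus $\KK$ corresponds to $\Psi(t)=\log^2t$, while $\Psi(t)=t$ is the growth that yields David extensions.

\begin{maintheorem}[The optimal dilatation]\label{ThmB}
Let $f,g$ be critical circle maps with the same irrational rotation number, and let $h=h_x$ for some $x\in S^1$.
\begin{enumerate}
\item For every gauge $\Psi$ we have
\[
\KK_\Psi(h)=\frac{64}{\pi^4}\,\limsup_{n\to\infty}\frac{\log^2k_n}{\Psi(t_n)}\,.
\]
A single extension of $h$ attains the infimum for all gauges at once.
\item Let $k(h)=\sup_nk_n$. Then $K(h)$ is finite if and only if $k(h)$ is. Moreover, with $f$ and $g$ fixed, $K(h)/\log^2k(h)\to64/\pi^4$ as $k(h)\to\infty$ through finite values.
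\end{enumerate}
\end{maintheorem}

In particular, typical conjugacies are the worst ones, whatever the rotation number.

\begin{coro}\label{corotyp}
For $f,g$ as in Theorem \ref{ThmB} and every gauge $\Psi$,
\[
\KK_\Psi(h_x)\le\frac{64}{\pi^4}\,\limsup_{n\to\infty}\frac{\log^2a_n}{\Psi(t_n)}\qquad\text{for all }x\in S^1,
\]
with equality on a residual set of full $\mu_f$-measure.
\end{coro}

\subsection{The space of geometric types}
As in \cite{dFG}, write $x\sim_fy$ if some orientation-preserving quasisymmetric homeomorphism commutes with $f$ and sends $x$ to $y$. The statement that $\sim_f$ has uncountably many classes can also be brought to an optimal form. An equivalence relation on a Polish space is $K_\sigma$ if it is a countable union of compact sets. It is a \emph{complete} $K_\sigma$ relation if, in addition, every $K_\sigma$ equivalence relation is Borel reducible to it.

\begin{maintheorem}\label{ThmC}
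If the rotation number of a critical circle map $f$ has unbounded type, then $\sim_f$ is a complete $K_\sigma$ equivalence relation. In particular, it is not Borel reducible to the orbit relation of any Borel action of a Polish group.
\end{maintheorem}

So the geometric types of orbits cannot be classified, in a Borel way, by real numbers or by countable structures up to isomorphism.

Like \cite[Theorem A]{dFG}, our results concern maps with one critical point. We have not determined the constants in the multicritical case.

\begin{question}
What replaces $64/\pi^4$ when $f$ and $g$ have several critical points? One expects the answer to depend on how the critical points of $f^{q_n}$ and $g^{q_n}$ interlace.
\end{question}

\subsection{Brief summary}
In \S\ref{secgeom} we recall the real bounds and show that, at level $n$, the conjugacy resembles a chain of M\"obius maps with multiplier $k_n^2$. In \S\ref{secmodel} we build a model extension of one link of this chain by factoring it through a quarter of a disk; this is where the constant comes from. The models are assembled in \S\ref{secupper}. The idea of cutting the disk into layers of cells with M\"obius-like boundary values is taken from Yoccoz's construction \cite{PZ}. In \S\ref{seclower} we obtain the matching lower bound by the classical length--area method. The theorems are deduced in \S\ref{secproofs}.

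\section{The geometry of one level}\label{secgeom}

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Unless we say otherwise, $C$ depends only on $f$ and $g$, and not on $h$ or $n$. The length of an interval $I$ is $|I|$.

\subsection{Some tools}
Let $\delta_n=|q_n\rho-p_n|$. We shall use that $q_{n+2}\ge2q_n$ and
\[
\frac1{2q_{n+1}}<\delta_n<\frac1{q_{n+1}},\qquad\frac{1}{a_n+2}<q_n\delta_n<\frac1{a_n}
\]
(see \cite{Kh}). Let $I_n(y)$ be the arc of $\mu_f$-measure $\delta_n$ joining $y$ to $f^{q_n}(y)$, and let $c=c_f$. The \emph{long} atoms $f^i(I_{n-1}(c))$, $0\le i<q_n$, and the \emph{short} atoms $f^i(I_n(c))$, $0\le i<q_{n-1}$, partition the circle modulo endpoints. We need five known facts.

\begin{enumerate}
\item[(F1)] $|I_n(y)|\asymp|I_n(f^{-q_n}(y))|$ for all $y$ and $n$ \cite[Lemma 3.3]{EdF}.
\item[(F2)] $|f^i(I_n(c))|\gtrsim|f^i(I_{n-1}(c))|$ for $0\le i\le q_n$ \cite[\S3, Fact 3.2]{EdFG}.
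\item[(F3)] For large $n$, the Schwarzian derivative of $f^{q_n}$ is negative at its regular points in $I_{n-1}(c)$ \cite[Lemma 4.1]{EdFG}.
\item[(F4)] \emph{Yoccoz's lemma} \cite[\S4.1 and Appendix B]{dFdM}. Let $J_1,\dots,J_{l+1}$ be consecutive intervals and $J=J_1\cup\dots\cup J_l$. Suppose that a $C^3$ diffeomorphism of $J$ with negative Schwarzian maps each $J_j$ onto $J_{j+1}$, and that $|J_1|,|J_l|\ge\sigma|J|$. Then $|J_j|\asymp|J|/\min(j,l+1-j)^2$, with constants depending only on $\sigma$.
\item[(F5)] \emph{Koebe's principle} \cite[\S IV.3]{dMvS}. Suppose that $f^i$ is a diffeomorphism on an interval $I$ and $\sum_{j<i}|f^j(I)|\le1$. If $J\subset I$ is an interval and both components of $f^i(I\setminus J)$ have length at least $\sigma|f^i(J)|$, then the distortion of $f^i$ on $J$ is bounded in terms of $f$ and $\sigma$.
\end{enumerate}

\subsection{Lengths in the linear coordinate}
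We use the same letters for circle maps and their lifts. Let $X:\R\to\R$ be the increasing homeomorphism with $X(u+1)=X(u)+1$, $X(u+\rho)=f(X(u))$ and $X(0)=c_f$, and let $Y=h\circ X$. Then $Y$ conjugates the rotation to $g$, and $Y(\theta)=c_g$ modulo $1$. Set
\begin{align*}
\ell_n(u)&=X(u+1/q_n)-X(u),&R_n(u)&=1+q_{n+1}\dist(u,\,q_n^{-1}\Z),\\
\ell^*_n(u)&=Y(u+1/q_n)-Y(u),&R^*_n(u)&=1+q_{n+1}\dist(u,\,\theta+q_n^{-1}\Z).
\end{align*}
A star will always mark an object attached to $g$. The next statement is known in substance; we prove it in the form that we need.

\begin{prop}\label{proplengths}
There is $\lambda\in(0,1)$ such that, for all $n,j\ge0$ and $u,v\in\R$:
\begin{enumerate}
\item[(i)] $\ell_n(u)\asymp\ell_n(v)$ if $|u-v|\le1/q_n$;
\item[(ii)] $\ell_{n+j}(u)\lesssim\lambda^j\ell_n(u)$;
\item[(iii)] $\ell_{n+1}(u)\asymp\ell_n(u)\,R_n(u)^{-2}$.
\end{enumerate}
The same holds for the starred quantities.
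\end{prop}

\begin{proof}[Proof of Proposition \ref{proplengths}]
Finitely many levels can be absorbed in the constants, so let $n$ be large. By (F1), adjacent arcs of measure $\delta_{n-1}$ have comparable lengths. Hence so do any two such arcs that meet. Since $\delta_{n-1}<1/q_n<2\delta_{n-1}$, we get (i), as well as $\ell_n(u)\asymp|I_{n-1}(X(u))|$. Next, $\ell_{n+1}\le\ell_n$ and $\ell_n(u)\ge\ell_{n+2}(u)+\ell_{n+2}(u+1/q_{n+2})$. So (ii) follows from (i).

For $0\le i<2q_n$, the point $i\rho$ is within $2\delta_n$ of $ip_n/q_n$. The latter points, for $i<q_n$, exhaust $q_n^{-1}\Z$ modulo $1$. Therefore (F2) and (i) give (iii) wherever $R_n(u)$ is below any fixed bound. This covers the case where $a_n$ is bounded, and the short atoms.

Now let $a_n$ be large. The interval $I=I_{n-1}(c)$ is the union of $I_{n+1}(c)$ and the consecutive intervals $J_j=f^{q_{n-1}+(j-1)q_n}(I_n(c))$, $1\le j\le a_n$. For $i<q_n$ and $X(u)\in f^i(J_j)$ we have $R_n(u)\asymp\min(j,a_n+1-j)$, while $R_n\asymp1$ over $f^i(I_{n+1}(c))$. By the case already treated,
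\begin{equation}\label{ends}
|f^i(J_j)|\asymp|f^i(I)|\qquad\text{for }j\in\{1,2,a_n-1,a_n\}.
\end{equation}
The map $f^{q_n}$ has no critical point in the interior of $I$. By (F3), (F4) and \eqref{ends}, applied on $J=J_2\cup\dots\cup J_{a_n-1}$, we obtain $|J_j|\asymp|I|/\min(j,a_n+1-j)^2$. By (F5) and \eqref{ends}, $f^i$ has bounded distortion on $J$ for $i<q_n$. So the same estimate holds in every long atom, and this is (iii).
\end{proof}

By (i) and (iii), $\max\ell_n\asymp\max\ell_{n+1}\asymp e^{-t_n}$. By (ii), and by (iii) at $u=0$, we have $t_n\asymp n$.

\subsection{Gaps}
Fix a level $n$ with $k=k_n\ge20$, and put
\[
\eps=k^{-2},\qquad\Lambda=\log(1/\eps)=2\log k.
\]
In this subsection, distances in the variable $u$ are measured in units of $1/q_{n+1}$. The lattices $q_n^{-1}\Z$ and $\theta+q_n^{-1}\Z$ alternate, and the distance between them lies in $[k-2,k]$. Move each of their points to a nearest point of $q_{n+1}^{-1}\Z$, in a $1$-periodic way. We call the resulting points \emph{$P$-points} and \emph{$Q$-points}, respectively. They divide $\R$ into intervals, called \emph{gaps}, each having one endpoint of each kind.

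\begin{lemma}\label{lemgap}
Let $T$ be a gap with endpoints $P$ and $Q$. Then $|X(T)|\asymp\ell_n(P)$ and $|Y(T)|\asymp\ell_n^*(P)$. For $u\in T$, put
\[
\xi=\frac{|X(u)-X(Q)|}{|X(T)|},\qquad\xi^*=\frac{|Y(u)-Y(P)|}{|Y(T)|}\,.
\]
Then:
\begin{enumerate}
\item[(a)] $(\xi+\eps)(\xi^*+\eps)\asymp\eps$;
\item[(b)] $\dfrac{\ell^*_{n+1}(u)}{\ell_{n+1}(u)}\asymp\dfrac{|Y(T)|}{|X(T)|}\cdot\dfrac{\eps}{(\xi+\eps)^2}$;
\item[(c)] $\ell_{n+1}(u)\lesssim(\eps+\xi^2)\,|X(T)|$ and $\ell^*_{n+1}(u)\lesssim(\eps+(\xi^*)^2)\,|Y(T)|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemgap}]
Write $R=R_n(u)$ and $R^*=R_n^*(u)$. By Proposition \ref{proplengths}, the image under $X$ of a subinterval of $T$ at least one unit long has length comparable to $\ell_n(P)$ times the integral of $R^{-2}$ over it. The same holds for $Y$ and $R^*$. Both integrals over $T$ are $\asymp1$, which proves the first assertion.

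Let $s$ and $s^*$ be the distances from $u$ to $P$ and to $Q$. If $s\le k/4$, then $R\asymp1+s$ and $R^*\asymp k$. Symmetrically, if $s^*\le k/4$, then $R^*\asymp1+s^*$ and $R\asymp k$. In the rest of $T$ we have $R\asymp R^*\gtrsim k$, because $|R-R^*|\le k$. The integrals of $R^{-2}$ and $(R^*)^{-2}$ over this last part are $O(1/k)$.

A unit interval at $Q$ contributes $\asymp\eps$ to $\xi$, and a unit interval at $P$ contributes $\asymp\eps$ to $\xi^*$. Integrating, we find
\[
\begin{array}{lll}
\xi+\eps\asymp1/R,\quad&\xi^*+\eps\asymp R/k^2\quad&\text{if }s\le k/4,\\[2pt]
\xi+\eps\asymp R^*/k^2,\quad&\xi^*+\eps\asymp1/R^*\quad&\text{if }s^*\le k/4,\\[2pt]
\xi+\eps\asymp1/k,\quad&\xi^*+\eps\asymp1/k\quad&\text{otherwise.}
\end{array}
\]
In each case we read off (a), together with $(R/R^*)^2\asymp\eps/(\xi+\eps)^2$, $R^{-2}\lesssim\eps+\xi^2$ and $(R^*)^{-2}\lesssim\eps+(\xi^*)^2$. These give (b) and (c).
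\end{proof}

\section{The model map}\label{secmodel}

From now on quasiconformal maps and similarities are allowed to reverse orientation. Let $S=[0,1]^2\subset\mathbb{C}$, let $Z=\{x+iy:x,y\ge0,\ x^2+y^2\le1\}$, and let $\iota(x+iy)=y+ix$. Given $0<\eta<1/4$, $M\ge2$ and a small $\eps=e^{-\Lambda}$, consider the truncated sector
\[
V=\{re^{i\vartheta}:\ M\eps\le r\le1/M,\ \ \eta\le\vartheta\le\pi/2-\eta\}\subset S.
\]

\begin{lemma}\label{lemmodel}
Fix $\eta$, $M$ and $B\ge1$. For all sufficiently small $\eps$ there is a bi-Lipschitz homeomorphism $\Theta:Z\to S$ with the following properties.
\begin{enumerate}
\item[(i)] If $\chi$ is a $B$-quasiconformal embedding of $S$ which is a similarity on $V$, then the dilatation of $\chi\circ\Theta$ is at most
\[
\frac{4(1+\eta)}{(\pi-4\eta)^2}\,\Lambda.
\]
\item[(ii)] The map $G=\Theta\circ\iota\circ\Theta^{-1}$ exchanges the vertical sides of $S$ and preserves each horizontal side. On the top side it is bi-Lipschitz, uniformly in $\eps$. On the bottom side $|G'(\xi)|\asymp\eps/(\xi+\eps)^2$, with constants depending only on $\eta$ and $M$.
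\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemmodel}]
Write the points of $Z$ as $x=s\cos\varphi$, $y=\sin\varphi$, with $0\le s\le1$ and $0\le\varphi\le\pi/2$. Cut $Z$ into the \emph{base} $\{\varphi\le\eta\}$, the \emph{band} $\{\eta\le\varphi\le\pi/2-\eta\}$ and the \emph{cap} $\{\varphi\ge\pi/2-\eta\}$.

Put $\sigma=\eta/(4B)$. Let $\vartheta(s)$ be the piecewise affine function with values $\pi/2$, $\pi/2-\eta$, $\eta$, $0$ at $s=0$, $\sigma$, $1-\sigma$, $1$. On the band we define $\Theta=re^{i\vartheta(s)}$, where
\[
\log r=-\log M-\alpha(\varphi-\eta),\qquad\alpha=\frac{\Lambda-2\log M}{\pi/2-2\eta}\,.
\]
The band goes onto the quarter annulus $M\eps\le r\le1/M$, and its part $\sigma\le s\le1-\sigma$ goes onto $V$. We have
\[
\frac{\partial(\log r,\vartheta)}{\partial(x,y)}=\frac1{\cos\varphi}
\begin{pmatrix}0&-\alpha\\ \vartheta'&\vartheta's\tan\varphi\end{pmatrix}.
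\]
So the dilatation on the band is $\alpha/|\vartheta'(s)|+o(1)$ as $\eps\to0$. This is at most $4\Lambda/(\pi-4\eta)^2+o(1)$ on $\Theta^{-1}(V)$. On the rest of the band $|\vartheta'|=4B$, and the dilatation is at most $\Lambda/(4B)+o(1)$.

The base and the cap are Lipschitz Jordan domains, so bi-Lipschitz boundary values can be extended to them. We map the cap onto the quarter disk $r\le M\eps$ by $\eps$ times a fixed bi-Lipschitz map which sends $i$ to $0$. We map the base onto $S\cap\{r\ge1/M\}$ by a fixed bi-Lipschitz map which sends $1$, $y_0$, $iy_0$ to $1$, $1+i$, $i$, where $y_0=\frac12\sin\eta$. Both maps are chosen to agree with the band map on the common edges, and to be affine in $\varphi$ along the unit circle. Their dilatations do not depend on $\eps$. As $1/4<4/\pi^2$, property (i) follows.

The bottom side of $S$ corresponds to the circular arc of $\partial Z$. The top side corresponds to $[0,y_0]\cup[0,iy_0]$, which lies in the base. The vertical sides correspond to $[y_0,1]$ and $[iy_0,i]$. This proves the assertions in (ii) about the sides, except for the last one. On the arc, $\iota$ acts by $\varphi\mapsto\pi/2-\varphi$. Hence $G(\xi)=\eps/\xi$ for $M\eps\le\xi\le1/M$, and $G$ is affine on each of the two remaining pieces of $[0,1]$. This gives the estimate for $G'$.
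\end{proof}

\section{Construction of the extension}\label{secupper}

\begin{prop}\label{propupper}
There is a non-decreasing function $\Phi$, depending only on $f$ and $g$, with $\Phi(k)/\log^2k\to64/\pi^4$ as $k\to\infty$, for which the following holds. The conjugacy $h$ has an extension $F$, and $\D$ is the union of a compact topological disk and compact annuli $\Sigma_n$, $n\ge0$, such that $K_F\lesssim1$ on the disk, while
\[
K_F(z)\le\Phi(k_n)\quad\text{and}\quad1-|z|\lesssim e^{-t_n}\qquad\text{on }\Sigma_n.
\]
\end{prop}

We work in the upper half-plane. All objects will be invariant under $z\mapsto z+1$, and we return to $\D$ through $z\mapsto e^{2\pi iz}$.

\subsection{Layers}
Let $d_n=\ell_n\circ X^{-1}$ and $\tilde\gamma_n(x)=\inf_{x'}\big(d_n(x')+|x-x'|\big)$. The function $\tilde\gamma_n$ is $1$-Lipschitz, and $\tilde\gamma_n\asymp d_n$ by Proposition \ref{proplengths}(i). By part (ii) of that proposition we can fix $p$ such that $\tilde\gamma_{n+p}\le\tilde\gamma_n/2$ for all $n$. Then
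\[
\gamma_n=\tilde\gamma_n+\dots+\tilde\gamma_{n+p-1}
\]
is $p$-Lipschitz, $\gamma_n\asymp d_n$, and $\gamma_{n+1}\le(1-c_0)\gamma_n$ for some constant $c_0\in(0,1/2]$. Put
\[
\Sigma_n=\{x+iy:\gamma_{n+1}(x)\le y\le\gamma_n(x)\},\qquad U_n=\{x+iy:0\le y\le\gamma_n(x)\}.
\]
The map
\[
\psi_n(x+iy)=x+i\max\big(y,\ \gamma_{n+1}(x)+c_0y\big)
\]
is a homeomorphism from $U_n$ onto $\Sigma_n$ with uniformly bounded dilatation. It is the identity where $y\ge2\gamma_{n+1}(x)$. We define $d_n^*,\gamma_n^*,\Sigma_n^*,U_n^*,\psi_n^*$ in the same way, using $Y$.

Let $\bar h_n$ be the homeomorphism of $\R$ which agrees with $h$ on $X(q_n^{-1}\Z)$ and is affine in between. Its slope at $X(u)$ is comparable to $\ell_n^*(u)/\ell_n(u)$.

\begin{lemma}\label{lemlayer}
For each $\eta\in(0,1/4)$ there is $C_\eta>0$ with the following property. For every $n$ there is a quasiconformal homeomorphism $F_n:U_n\to U_n^*$, commuting with $z\mapsto z+1$, such that
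\[
F_n(x)=\bar h_{n+1}(x),\qquad F_n\big(x+i\gamma_n(x)\big)=\bar h_n(x)+i\gamma_n^*(\bar h_n(x))\qquad(x\in\R),
\]
and the dilatation of $\psi_n^*\circ F_n\circ\psi_n^{-1}$ is at most
\begin{equation}\label{layerbound}
\frac{64(1+\eta)^2}{(\pi-4\eta)^4}\,\log^2k_n+C_\eta.
\end{equation}
Moreover, $|Y^{-1}(\operatorname{Re}F_n(z))-X^{-1}(\operatorname{Re}z)|\le2/q_n$ on $U_n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemlayer}]
We divide the proof into four steps.

\smallskip
\noindent\emph{Step 1: interpolation.} Let $\tau$ be a Lipschitz function with $0\le\tau\le\gamma_n/2$, and let $\tau^*$ be one with $0\le\tau^*\le\gamma_n^*/2$. Let $\phi$ be an increasing bi-Lipschitz homeomorphism of $\R$ such that
\begin{equation}\label{tame}
\phi'(X(u))\asymp\ell_n^*(u)/\ell_n(u),\qquad|Y^{-1}\phi X(u)-u|\le2/q_n.
\end{equation}
For $0\le s\le1$, put $x_s=(1-s)\phi(x)+s\bar h_n(x)$, and consider the map
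\[
x+i\big((1-s)\tau+s\gamma_n\big)(x)\ \longmapsto\ x_s+i\big((1-s)\tau^*+s\gamma_n^*\big)(x_s).
\]
It is a homeomorphism from $\{\tau\le y\le\gamma_n\}$ onto $\{\tau^*\le y\le\gamma_n^*\}$, and it has the required values on the upper boundary. Near a given point, rescale the source by $1/d_n$ and the target by $1/d_n^*$. The two parametrizations by $(x,s)$, and the map $(x,s)\mapsto(x_s,s)$, then have triangular Jacobian matrices with bounded entries and with diagonal entries $\asymp1$. So the dilatation is bounded in terms of the constants in \eqref{tame} and the Lipschitz constants of $\tau$ and $\tau^*$.

If $k_n$ is below a fixed bound, then $R_n\asymp R_n^*$, and $\phi=\bar h_{n+1}$ satisfies \eqref{tame}. Taking $\tau=\tau^*=0$ proves the lemma in this case. We may therefore assume that $k=k_n$ is as large as we wish in terms of $\eta$, $f$ and $g$. We use the notation of Lemma \ref{lemgap}.

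\smallskip
\noindent\emph{Step 2: cells.} For each $Q$-point put $d_Q=c_1\ell_n(Q)$. Let $\tau$ be the function which equals $d_Q$ on the interval of radius $d_Q/2$ about $X(Q)$, and is affine between these intervals. We fix the constant $c_1>0$ so small that $d_Q\le|X(T)|$ for both gaps $T$ at $Q$, and that $\tau\le\gamma_n/2$. Then $\tau\asymp d_n$, and $\tau$ is uniformly Lipschitz.

Let $T$ be a gap with endpoints $P,Q$. Let $x_T:[0,1]\to X(T)$ be the homeomorphism with $x_T(0)=X(Q)$ which has slope $\pm d_Q$ on $[0,1/2]$ and is affine on $[1/2,1]$. The chart
\[
\chi_T(\xi+iy)=x_T(\xi)+iy\,\tau(x_T(\xi))
\]
maps $S$ onto the \emph{cell} $\{x+iy:x\in X(T),\ 0\le y\le\tau(x)\}$ with uniformly bounded dilatation. It is a similarity on the left half of $S$.

Define $\tau^*$, $x_T^*$ and $\chi_T^*$ in the same way, using $Y$ and \emph{exchanging the roles of $P$ and $Q$}. Thus $x_T^*(0)=Y(P)$, and the charts $\chi_T$ and $\chi_T^*$ have opposite orientations.

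Let $re^{i\vartheta}\in V$. Its image under $\chi_T$ has height at least $d_Q\,r\sin\eta$. By Lemma \ref{lemgap}(c), the value of $\gamma_{n+1}$ below that image is $\lesssim d_Q(\eps+r^2)\le2d_Q\,r/M$. So we can fix $M$, depending only on $\eta$, $f$ and $g$, such that $\psi_n$ is the identity on $\chi_T(V)$ and, likewise, $\psi_n^*$ is the identity on $\chi_T^*(V)$.

\smallskip
\noindent\emph{Step 3: the map on a cell.} The map $\beta=(x_T^*)^{-1}\circ\bar h_{n+1}\circ x_T$ is a decreasing homeomorphism of $[0,1]$. By Lemma \ref{lemgap}(b), $|\beta'(\xi)|\asymp\eps/(\xi+\eps)^2$. Let $\Theta$ and $G$ be given by Lemma \ref{lemmodel}, for a value of $B$ to be chosen presently. Then $\beta\circ G^{-1}$ is an increasing bi-Lipschitz homeomorphism of $[0,1]$, with a constant that does not depend on $B$ or $\eps$.

Extend $\beta\circ G^{-1}$ to the triangle with base $[0,1]$ and apex $(1+i\tan\eta)/2$ by coning from the apex, and to the rest of $S$ by the identity. The resulting homeomorphism $\Omega$ of $S$ is the identity on $V$ and on the three other sides of $S$. Its dilatation is bounded independently of $B$ and $\eps$. Hence we can choose $B$, depending only on $\eta$, $f$ and $g$, such that both
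\[
\psi_n\circ\chi_T\qquad\text{and}\qquad\psi_n^*\circ\chi_T^*\circ\Omega
\]
are $B$-quasiconformal. Both are similarities on $V$.

On the cell over $X(T)$ we set $F_n=\chi_T^*\circ\Omega\circ G\circ\chi_T^{-1}$. This map preserves orientation and equals $\bar h_{n+1}$ on $X(T)$. On the image of the cell under $\psi_n$,
\[
\psi_n^*\circ F_n\circ\psi_n^{-1}=(\psi_n^*\circ\chi_T^*\circ\Omega\circ\Theta)\circ\iota\circ(\psi_n\circ\chi_T\circ\Theta)^{-1}.
\]
Apply Lemma \ref{lemmodel}(i) to each of the two outer factors. Since $\Lambda=2\log k$, the dilatation is at most the first term of \eqref{layerbound}.

\smallskip
\noindent\emph{Step 4: gluing.} Two adjacent cells meet along a segment above a $P$-point or a $Q$-point. Their charts parametrize this segment by the same side of $S$, in the same way. The same is true in the target. Since $G$ is the same for all gaps, and $\Omega$ is the identity on the vertical sides, the maps of Step 3 fit together. They give a homeomorphism from $\{0\le y\le\tau\}$ onto $\{0\le y\le\tau^*\}$.

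On the upper boundary this homeomorphism has the form $x+i\tau(x)\mapsto\phi(x)+i\tau^*(\phi(x))$, where $\phi$ maps each $X(T)$ onto $Y(T)$. As $G$ is bi-Lipschitz on the top of $S$, the map $\phi$ satisfies \eqref{tame} with constants depending only on $\eta$, $f$ and $g$. Step 1 now completes the definition of $F_n$, with dilatation bounded independently of $k$ on the remaining region. The last assertion of the lemma is clear from the construction.
\end{proof}

\subsection{Assembling the layers}

\begin{proof}[Proof of Proposition \ref{propupper}]
Let $\Phi(k)$ be $1$ plus the infimum over $\eta$ of the expression \eqref{layerbound}, with $k$ in place of $k_n$. Then $\Phi$ is non-decreasing and $\Phi(k)/\log^2k\to64/\pi^4$. The boundary values in Lemma \ref{lemlayer} do not depend on $\eta$. So we may choose $\eta$ separately at each level, in such a way that $F=\psi_n^*\circ F_n\circ\psi_n^{-1}$ has dilatation at most $\Phi(k_n)$ on $\Sigma_n$.

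The definitions on $\Sigma_n$ and $\Sigma_{n+1}$ agree on the graph of $\gamma_{n+1}$. Above the graph of $\gamma_0$ we put
\[
F\big(x+i(\gamma_0(x)+s)\big)=\bar h_0(x)+i\big(\gamma_0^*(\bar h_0(x))+s\big),\qquad s\ge0.
\]
This has bounded dilatation, since $\bar h_0$ is a translation. The last assertion of Lemma \ref{lemlayer} shows that $F$ extends continuously to $\R$, with boundary values $h$. Passing to the disk and filling in the removable puncture, we obtain an extension of $h$. Finally, the height of a point of $\Sigma_n$ is at most $\max\gamma_n\asymp e^{-t_n}$.
\end{proof}

\section{The lower bound}\label{seclower}

Given an extension $F$ of $h$, we write $\hat F(z)=F(e^{2\pi iz})$ for $z$ in the closed upper half-plane. By a \emph{semicircle} we mean the upper half of a circle centered on $\R$.

\begin{prop}\label{proplower}
For each integer $m\ge1$ there is $b=b(f,g,m)>0$ with the following property. Let $\log k_n\ge2b$ and let $F$ be an extension of $h$. Suppose that, for each center and almost every radius in $[e^{-t_n}k_n^{-2},\,e^{-t_n}]$, the mean of $K_{\hat F}$ over the corresponding semicircle is at most $\bar K$. Then
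\[
\bar K\ge\frac{m}{m+1}\cdot\frac{16}{\pi^4}\,\big(2\log k_n-3b\big)^2.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{proplower}]
In this proof constants may depend on $m$. Since $k_n\le2+a_n$, a large $b$ forces $n$ to be large. Choose consecutive $P$- and $Q$-points
\[
P_0<Q_1<P_1<\dots<Q_m<P_m
\]
around a point where $\ell_n$ is maximal. Put $D=e^{-t_n}$ and $D^*=\ell_n^*(P_0)$. For each of the $2m$ gaps $T$ between these points, $|X(T)|\asymp D$ and $|Y(T)|\asymp D^*$. Let $w_j=e^{2\pi iY(P_j)}$ and $L=\Lambda-3b>0$. For $1\le j\le m$ and $0\le s\le L$, let $\Gamma_{j,s}$ be the semicircle with center $X(Q_j)$ and radius $r=De^{-b-s}$.

If $b$ is large, the following statements hold.
\begin{itemize}
\item The half-disks bounded by the $\Gamma_{j,0}$ are disjoint, and $\hat F$ is injective on their union.
\item The disks $\Delta_j=\{w:|w-w_j|\le D^*e^{-b}\}$, $0\le j\le m$, are disjoint.
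\item The endpoints of $\hat F(\Gamma_{j,s})$ lie within distance $D^*e^{-b-(L-s)}$ of $w_{j-1}$ and $w_j$, respectively.
\end{itemize}
Indeed, by Lemma \ref{lemgap}(a) the two distances in the last statement are $\lesssim D^*\eps D/r=D^*e^{b+s-\Lambda}$, whereas $D^*e^{-b-(L-s)}=D^*e^{2b+s-\Lambda}$.

Define a density $\varrho$ on $\D$ by
\[
\varrho(w)=\frac1{|w-w_j|}\cos\frac{\pi t}{2L}\qquad\text{if }|w-w_j|=D^*e^{-b-t},\quad0\le t\le L,
\]
and by $\varrho=0$ elsewhere. A circle centered on $\partial\D$ meets $\D$ in an arc of angle less than $\pi$. Hence
\begin{equation}\label{area}
\iint_{\D}\varrho^2\le(m+1)\,\pi\int_0^L\cos^2\frac{\pi t}{2L}\,dt=\frac{(m+1)\pi L}{2}\,.
\end{equation}

For almost every $s$, the map $\hat F$ is locally absolutely continuous on $\Gamma_{j,s}$. The image curve crosses the range $0\le t\le L-s$ both in $\Delta_{j-1}$ and in $\Delta_j$. So its $\varrho$-length is at least
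\[
2\int_0^{L-s}\cos\frac{\pi t}{2L}\,dt=\frac{4L}{\pi}\cos\frac{\pi s}{2L}\,.
\]
Let $J$ be the Jacobian of $\hat F$, so that $\|D\hat F\|^2=K_{\hat F}J$. The Cauchy--Schwarz inequality gives
\[
\frac{16L^2}{\pi^2}\cos^2\frac{\pi s}{2L}\le\pi r\bar K\int_{\Gamma_{j,s}}\varrho(\hat F)^2J\,|dz|.
\]
Integrate over $s\in[0,L]$, noting that $|dr|=r\,ds$, and sum over $j$. Changing variables and using \eqref{area}, we get
\[
m\,\frac{8L^3}{\pi^2}\le\pi\bar K\,\frac{(m+1)\pi L}{2}\,.
\]
This is the desired inequality.
\end{proof}

\section{Proofs of Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmC}}\label{secproofs}

\subsection{The exact formula}
Every gauge satisfies
\begin{equation}\label{gauge}
\Psi(t)\le\Psi(t+s)\le(1+s/t)^2\,\Psi(t)\qquad(s\ge0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $F$ be the extension given by Proposition \ref{propupper}. On $\Sigma_n$ we have $\log\frac1{1-|z|}\ge t_n-O(1)$. By \eqref{gauge}, and since $\Psi(t_n)\to\infty$,
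\[
\limsup_{|z|\to1}\frac{K_F(z)}{\Psi\big(\log\frac1{1-|z|}\big)}\le\limsup_{n\to\infty}\frac{\Phi(k_n)}{\Psi(t_n)}=\frac{64}{\pi^4}\limsup_{n\to\infty}\frac{\log^2k_n}{\Psi(t_n)}\,.
\]

Conversely, let $F$ be any extension for which the upper limit on the left is less than some $A<\infty$. Then $K_{\hat F}(x+iy)\le A\,\Psi(\log(1/y))$ almost everywhere, for small $y$. The function $\log\sin\vartheta$ is square integrable on $(0,\pi)$. So, by \eqref{gauge}, the mean of $K_{\hat F}$ over a semicircle of small radius $r$ is at most $(1+o(1))A\,\Psi(\log(1/r))$, for each center and almost every $r$. Along any subsequence with $k_n\to\infty$, Proposition \ref{proplower} gives
\[
\frac m{m+1}\cdot\frac{64}{\pi^4}\,\log^2k_n\le(1+o(1))\,A\,\Psi(t_n+2\log k_n).
\]
Since $\Psi(t)=o(t^2)$, this forces $\log k_n=o(t_n)$. Then \eqref{gauge} allows us to replace $\Psi(t_n+2\log k_n)$ by $\Psi(t_n)$. Subsequences along which $k_n$ is bounded contribute nothing to the upper limit in (1). Letting $m\to\infty$, we obtain (1).

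For (2), Proposition \ref{propupper} gives $K(h)\le\max\big(\Phi(k(h)),C\big)$. Proposition \ref{proplower}, with $\bar K=\|K_F\|_\infty$, gives
\[
K(h)\ge\frac m{m+1}\cdot\frac{16}{\pi^4}\big(2\log k(h)-3b\big)^2
\]
whenever $\log k(h)>2b$, including the case $k(h)=\infty$. As $m$ is arbitrary, (2) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corotyp}]
The inequality holds because $k_n\le2+a_n$. If its right-hand side is positive, choose a subsequence $n_i$ which realizes the upper limit; then $a_{n_i}\to\infty$. Equality holds for each $\theta$ such that $\|q_{n_i}\theta\|>1/4$ for infinitely many $i$. These $\theta$ form a $G_\delta$ set.

The proportion of a given interval on which $\|q_{n_i}\theta\|>1/4$ tends to $1/2$. So our set fills at least half of every interval. By the Lebesgue density theorem it has full measure, and in particular it is dense. Finally, the homeomorphism $\theta\mapsto x=X(\theta)$ carries Lebesgue measure to $\mu_f$.
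\end{proof}

\subsection{Prescribing the mismatch}

\begin{lemma}\label{lemsparse}
Let $1\le n_1<n_2<\cdots$ satisfy $n_{i+1}\ge2n_i$. Let $b_i$ be integers with $|b_i|\le\min(n_i,a_{n_i}/4)$, and put $\theta=\sum_ib_i\delta_{n_i}$. Then, for an absolute constant $C$,
\[
k_n(\theta)\le2+C\sum_i|b_i|\,2^{-|n-n_i|/2}\quad\text{for all }n,\qquad k_{n_i}(\theta)\ge\frac{|b_i|}3-C\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemsparse}]
If $l\ge n$, then $a_n\|q_n\delta_l\|\le a_nq_n\delta_l\le q_{n+1}/q_{l+1}$. If $l<n$, then $q_n\delta_l\equiv\pm q_l\delta_n$ modulo $1$, so $a_n\|q_n\delta_l\|\le a_nq_l\delta_n\le q_l/q_n$. In both cases $a_n\|q_n\delta_l\|\le C2^{-|n-l|/2}$, which gives the first inequality.

Now let $n=n_i$. Since $|b_i|q_n\delta_n\le1/4$, we have $a_n\|q_nb_i\delta_n\|=|b_i|a_nq_n\delta_n\ge|b_i|/3$. For $j\ne i$ we have $|n_i-n_j|\ge n_j/2$. So the other terms of $\theta$ change this by at most $C\sum_jn_j2^{-n_j/4}$, which is bounded by an absolute constant.
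\end{proof}

\subsection{The logarithm law}
We use L\'evy's form of the Borel--Cantelli lemma \cite[Chapter VII, \S4]{Do}. It says that if $(\mathcal F_n)$ is an increasing filtration and $W_n\in[0,1]$ is $\mathcal F_{n+1}$-measurable, then almost surely the series $\sum W_n$ and $\sum\mathbb E(W_n\mid\mathcal F_n)$ converge or diverge together.

\begin{proof}[Proof of Theorem \ref{ThmA}]
For Lebesgue measure on $\rho\in(0,1)$, the conditional probability that $a_n\ge t$, given $a_0,\dots,a_{n-1}$, is comparable to $1/t$ for $t\ge1$ \cite{Kh}. By L\'evy's lemma, almost every $\rho$ has the following properties.
\begin{enumerate}
\item[(R1)] $a_n\ge n$ infinitely often, and $\limsup\log a_n/\log n=1$.
\item[(R2)] For every rational $s\in(1/2,1)$, $\sum_{n:\,a_n\ge n^s}n^{-s}<\infty$.
\item[(R3)] For every rational $s\in(0,1/2)$, $\sum_{n:\,a_n\ge10n^s}n^{-s}=\infty$.
\end{enumerate}
Let $\mathbf R$ be the set of these irrationals. Since $t_n\asymp n$, Theorem \ref{ThmB} with $\Psi(t)=\log^2t$ reads
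\begin{equation}\label{loglaw}
\KK(h_x)=\frac{64}{\pi^4}\,s(\theta)^2,\qquad\text{where }x=X(\theta)\text{ and }s(\theta)=\limsup_{n\to\infty}\frac{\log k_n(\theta)}{\log n}\,.
\end{equation}
Assertion (1), and the bound $\KK(h_x)\le64/\pi^4$ for all $x$, follow from (R1) and Corollary \ref{corotyp}.

To prove (3), fix $s\in[0,1]$. By (R1) we can choose $n_i$ with $a_{n_i}\ge n_i$ and $n_{i+1}\ge2n_i$. Lemma \ref{lemsparse} with $b_i=\lfloor n_i^s/4\rfloor$ gives a point $\theta$ with $s(\theta)=s$. Replacing $\theta$ by $\theta+j\rho$ changes each $k_n$ by at most $|j|a_n\delta_n\le|j|$. So the value $s$ is taken on a whole orbit, which is dense.

To prove (2), note that $|k_n(\theta)-R_n(\theta)|\le1$, and regard $R_n$ as a function of $x=X(\theta)$. Let $\mathcal F_n$ be the partition of $S^1$ by the points $f^i(c_f)$, $0\le i<q_n$. These partitions are nested, and the atoms of $\mathcal F_{n+1}$ have $\mu_f$-measure at most $2\delta_n$. Fix a rational $s\in(0,1)$, and let $E_n$ be the union of those atoms of $\mathcal F_{n+1}$ on which $\sup R_n\ge n^s$. Then $R_n\ge n^s-2$ on $E_n$.

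Let $n$ be large. If $a_n<n^s$, then $E_n$ is empty. Otherwise, each atom of $\mathcal F_n$ is the image under $X$ of an interval whose endpoints are within $\delta_n$ of two consecutive points of $q_n^{-1}\Z$. By Proposition \ref{proplengths}, the proportion of the length of this atom occupied by $E_n$ is $\lesssim\sum_{j\ge n^s-2}j^{-2}\lesssim n^{-s}$. It is also $\gtrsim n^{-s}$ if $a_n\ge10n^s$.

Apply L\'evy's lemma to the indicators of the sets $E_n$, with respect to Lebesgue measure on $S^1$. By (R2) and (R3), almost every $x$ lies in finitely many $E_n$ if $s>1/2$, and in infinitely many if $s<1/2$. Hence $s(\theta)=1/2$ for Lebesgue almost every $x$, and \eqref{loglaw} gives $\KK(h_x)=16/\pi^4$.
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Theorem \ref{ThmC}]
The only orientation-preserving homeomorphism which commutes with $f$ and sends $X(u)$ to $X(v)$ is $X(t)\mapsto X(t+v-u)$. Its parameter in \eqref{defk} is $\theta=u-v$ modulo $1$. By Theorem \ref{ThmB}(2) with $g=f$,
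\[
X(u)\sim_fX(v)\quad\Longleftrightarrow\quad\sup_na_n\|q_n(u-v)\|<\infty.
\]
In particular $\sim_f$ is $K_\sigma$.

Rosendal \cite{Ro} proved that the relation $\sup_i|b_i-b_i'|<\infty$ on $\prod_{i\ge1}\{0,\dots,i-1\}$ is a complete $K_\sigma$ equivalence relation. As $\rho$ has unbounded type, we can choose $n_i\ge i$ with $n_{i+1}\ge2n_i$ and $a_{n_i}\ge4i$. Consider the continuous map $(b_i)\mapsto X\big(\sum_ib_i\delta_{n_i}\big)$. By Lemma \ref{lemsparse}, applied to the differences $b_i-b_i'$, two sequences have $\sim_f$-equivalent images if and only if $\sup_i|b_i-b_i'|<\infty$. Thus $\sim_f$ is complete.

In particular the $K_\sigma$ relation $E_1$, eventual equality of sequences in the Cantor set, is Borel reducible to $\sim_f$. By a theorem of Kechris and Louveau \cite{KL}, $E_1$ is not Borel reducible to the orbit relation of any Borel action of a Polish group. Hence neither is $\sim_f$.
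\end{proof}

\end{document}
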